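\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,array}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\conv{\mathrm{Conv}}
\newcommand\gen{\mathrm{Span}}
\newcommand\zero{\underline 0}
\newcommand\one{\underline 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Unimodular triangulations of root polytopes]{Unimodular triangulations of root polytopes and positive root polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

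\begin{abstract}
We prove that the root polytope $\mc P_\Phi$ of every finite irreducible crystallographic root system $\Phi$ has a regular triangulation which is unimodular with respect to the root lattice and which restricts to a triangulation of the positive root polytope $\mc P_\Phi^+$. This extends to all types a theorem of Cellini and Marietti for the types $A_n$ and $C_n$. As an application, we express the least number of positive roots having a given sum in terms of the facets of $\mc P_\Phi^+$, as suggested by Chiriv\`\i.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite irreducible crystallographic root system of rank $n$, with positive system $\Phi^+$ and root lattice $Q$. Its root polytope is $\mc P=\conv(\Phi)$, and its positive root polytope is $\mc P^+=\conv(\Phi^+\cup\{\zero\})$. A triangulation of one of them is unimodular if, in each maximal simplex, the edges issuing from a vertex form a basis of $Q$.

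Gelfand, Graev and Postnikov \cite{GGP} found unimodular triangulations of $\mc P^+$ in type $A_n$, and Ohsugi and Hibi \cite{OH1,OH2} did so for the other classical types (see also \cite{M1,M2}). Unimodular triangulations of $\mc P$ for the types $A_n$, $C_n$ and $D_n$ are given in \cite{ABHPS}. Cellini and Marietti \cite{CM} treated the two polytopes together. Using the abelian ideals of a Borel subalgebra, they constructed, for the types $A_n$ and $C_n$, a unimodular triangulation of $\mc P$ that restricts to a triangulation of $\mc P^+$.

The closest result valid in all types is due to Cellini \cite{Ce}, who triangulated the facets of $\mc P$ in a uniform way. Her simplices are bases of a sublattice of $Q$ that depends on the facet. For the types $B_n$ ($n\geq3$), $E_7$, $E_8$, $F_4$ and $G_2$ some of these sublattices are proper, so that coning from $\zero$ does not give a unimodular triangulation of $\mc P$. Moreover, outside the types $A_n$ and $C_n$, no triangulation obtained by coning from $\zero$ restricts to $\mc P^+$ (Remark \ref{nocone}).

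In this paper we show that, for every irreducible $\Phi$, the polytope $\mc P$ has a regular unimodular triangulation that restricts to a triangulation of $\mc P^+$ (Theorem \ref{main}). To our knowledge, this is new for the types $B_n$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$. Even the existence of some unimodular triangulation seems to be new for $\mc P^+$ in the types $E_6$, $E_7$, $E_8$, $F_4$, and for $\mc P$ in the types $E_7$, $E_8$, $F_4$.

Chiriv\`\i\ \cite{Ch} proved that the least number of roots with a given sum is computed by the facet inequalities of $\mc P$. He suggested that a similar result should hold for positive roots and $\mc P^+$, as it does in the types $A_n$ and $C_n$. Our theorem gives such a formula in all types, and also a new proof of his (Corollary \ref{length}).

For the proof in the types $A$ to $E$, we choose a simple root whose removal leaves a diagram of type $A_{n-1}$, and we call level of a root its coefficient at this simple root. Lifting the roots by a convex function of the level cuts $\mc P$ into cells, in each of which the levels are lattice independent modulo the directions of type $A$. This reduces the unimodularity of a refinement to a question on the lattice $A_{n-1}$. There we use the alcove triangulation \cite{LP} and the known fact that two of its faces generate a saturated lattice \cite[Lemma 4.15]{HPPS}. Successive refinements of a similar kind are used by Backman and Liu \cite{BL} for matroid polytopes. The proof relies on the classification of root systems, and type $F_4$ is treated separately. The finite verifications are displayed in tables and need no computer.

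Section \ref{pre} contains the notation and some lemmas on subdivisions and lattices. In Section \ref{statement} we state the main theorem, and in Section \ref{levels} we study the subdivision by levels. The theorem is proved in Section \ref{tr-ae} for the types $A$ to $E$, and in Section \ref{tr-fg} for the types $F$ and $G$. Section \ref{lengths} contains the applications.

\section{Preliminaries}\label{pre}

For integers $a\leq b$, we write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Our references are \cite{Bou} for root systems, including the numbering of the simple roots, and \cite{DRS} for triangulations.

\subsection{Root systems and lattices.}
Let $\Phi$ be reduced and irreducible, and let $E=\gen\,\Phi$. We use the following notation, in which $Y$ is a finite subset of $Q$ and $g$ is a linear functional on $E$.
\smallskip

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
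$\al_1,\dots,\al_n$ & the simple roots,\\
$c_i(x)$ & the coefficient of $\al_i$ in $x\in E$,\\
$X$, $X^+$ & the sets $\Phi\cup\{\zero\}$ and $\Phi^+\cup\{\zero\}$,\\
$\mc C^+$ & the cone generated by $\Phi^+$,\\
$\La(Y)$ & the group generated by the differences of elements of $Y$,\\
$Y^g$ & the set of points of $Y$ at which $g$ is maximal.
\end{tabular}
\end{center}
\smallskip

The sets $Y^g$ are the \emph{faces} of $Y$. We call $Y$ \emph{full} if it affinely spans $E$. We often identify a simplex with its set of vertices, so that an $n$-simplex $\sigma$ is unimodular if and only if $\La(\sigma)=Q$. A subgroup $L$ of $Q$ is \emph{saturated} if $L=Q\cap\gen\,L$. If a saturated subgroup has finite index in another subgroup of $Q$, then the two are equal.

\subsection{Regular subdivisions.}
Let $Y$ be full and let $\omega:Y\to\R$ be a height function. By a \emph{cell} of $(Y,\omega)$ we mean a full subset of the form
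$$
\{y\in Y\mid g(y)-\omega(y)=c\},\qquad\text{with $g$ linear and }c=\max\nolimits_Y(g-\omega).
$$
The cell determines $g$ and $c$. The convex hulls of the cells are the maximal polytopes of the \emph{regular subdivision} of $\conv(Y)$ defined by $\omega$.

We need two standard facts \cite[\S2.3]{DRS}. First, for small $\varepsilon>0$, the cells of $(Y,\omega+\varepsilon\omega')$ are the cells of the pairs $(C,\omega'|_C)$, where $C$ runs over the cells of $(Y,\omega)$. We call this operation \emph{refining by $\omega'$}. Second, after refining by a generic function, all cells are affinely independent.

\emph{Pushing} a point $\be$ means refining by the indicator function of $\be$. If a cell $C$ contains $\be$ and $C\setminus\{\be\}$ is full, then $C$ is replaced by $C\setminus\{\be\}$ and by the sets $Z\cup\{\be\}$, where $Z$ is a facet of $C\setminus\{\be\}$ \emph{visible} from $\be$, i.e.\ one whose inequality is violated by $\be$. The other cells are unchanged. The indicator function of $\be$ is affine on each new cell. Hence:
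\begin{equation}\label{apex}
\parbox{0.8\textwidth}{once $\be$ has been pushed, in each cell containing it $\be$ lies outside the affine hull of the remaining points.}
\end{equation}

\begin{lem}\label{layers}
Let $\la:Q\to\Z$ be a surjective homomorphism with kernel $Q_0$, and let $K\subset\la^{-1}(1)$ be a finite set such that $\La(K)$ has rank $n-1$. Let $\be_1,\dots,\be_N\in Q_0$ be distinct, and set $T_t=\{\be_1,\dots,\be_t\}$. Assume that
\begin{equation}\label{step}
g(\be_{t+1})\leq 1+\max\nolimits_{T_t}g
\end{equation}
for all $t\in[N-1]$ and all surjective homomorphisms $g:Q_0\to\Z$ such that $\La(T_t^g)+\La(K^g)$ has rank $n-2$.

Let $\mc T$ be a triangulation obtained from $K\cup T_N$ by pushing $\be_N,\dots,\be_1$, in this order, and refining further. If the simplices of $\mc T$ contained in $K\cup\{\be_1\}$ are unimodular, then $\mc T$ is unimodular.
\end{lem}

\begin{proof}
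Note that $K^g$ does not depend on how $g$ is extended to $Q$. Each set $Y_t=K\cup T_t$ is full, so it occurs as a cell during the process. We prove by induction on $t$ that the simplices contained in $Y_t$ are unimodular.

An $n$-simplex contained in $Y_{t+1}$ and not in $Y_t$ has the form $\tau\cup\{\be_{t+1}\}$, where $\tau$ spans a facet $Z$ of $Y_t$ visible from $\be_{t+1}$. Since $\tau$ is a face of an $n$-simplex contained in $Y_t$, the group $\La(\tau)$ is saturated. The facet $Z$ lies neither in $\la=0$ nor in $\la=1$, because it is visible. Hence $Z=T_t^g\cup K^g$ for some $g$ as in the statement. Extend $g$ to a homomorphism $Q\to\Z$. After adding an integer multiple of $\la$, we may assume that $g$ has the same maximum $c$ on $T_t$ and on $K$. Then $g\leq c$ is the inequality of $Z$, and \eqref{step} gives $g(\be_{t+1})=c+1$. Thus $\tau\cup\{\be_{t+1}\}$ is unimodular.
\end{proof}

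\subsection{Sublattices of type $A$.}\label{typeA}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $B\subseteq[n]$ and $b\in[n]$, we set
$$
\chi_B(x)=\sum_{i\in B}x_i,\qquad \chi_b=\chi_{[b]},\qquad L_B=\sum_{i,j\in B}\Z(e_i-e_j).
$$
On $L_{[n]}$, the functions $\chi_1,\dots,\chi_{n-1}$ are the coordinates in the basis $e_i-e_{i+1}$. We call \emph{alcove lattice} a subgroup generated by vectors $\sum_{i\in P}(e_i-e_{i+1})$, where $P$ runs over a family of pairwise disjoint subsets of $[n-1]$. The next two lemmas are known (see \cite{LP} and \cite[Lemma 4.15]{HPPS}); we prove them in the form that we need.

\begin{lem}\label{TU}
The following subgroups are saturated in $L_{[n]}$:
\begin{enumerate}
\item any subgroup generated by vectors of the form $e_i-e_j$;
\item any sum of at most two alcove lattices.
\end{enumerate}
\end{lem}

\begin{proof}
The columns of a totally unimodular matrix generate a saturated group. In (1), the generators form the incidence matrix of a directed graph. In (2), written in the coordinates $\chi_b$, they form a $0/1$ matrix whose columns fall into two classes, each row having at most one $1$ in each class. Both kinds of matrices are totally unimodular \cite[\S19.3]{Sch}.
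\end{proof}

We call \emph{slice} a nonempty set of the form
$$
S=\{x\in\Z^n\mid \chi_n(x)=d,\ a\leq x_i\leq a'\text{ for all }i\}.
$$
The \emph{blocks} of a functional $g=(g_1,\dots,g_n)$ are the maximal subsets of $[n]$ on which $g_i$ is constant. To maximize $g$ on $S$, one fills the coordinates in decreasing order of $g_i$. Hence all coordinates outside a single block $B$ are constant on $S^g$, and $\La(S^g)$ is either zero or $L_B$. We define
$$
\kappa(x)=\sum_{1\leq i\leq j\leq n}(x_i+\dots+x_j)^2 .
$$

\begin{lem}\label{alcove}
Let $F$ be a face of a slice $S$ and let $h$ be a linear functional. If $Y$ is a nonempty set of points at which $h-\kappa$ attains its maximum on $F$, then $\La(Y)$ is an alcove lattice.
\end{lem}

\begin{proof}
Given $x,y\in Y$, define $x',y'\in\Z^n$ by
$$
\chi_b(x')=\lceil\chi_b(x+y)/2\rceil,\qquad \chi_b(y')=\lfloor\chi_b(x+y)/2\rfloor\qquad(b\in[n]).
$$
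Then $x'+y'=x+y$, and $|u(x')-u(y')|\leq1$ for every sum $u$ of consecutive coordinates. In particular $x'$ and $y'$ belong to $S$, and so to $F$. By maximality, $\kappa(x')+\kappa(y')\geq\kappa(x)+\kappa(y)$. By the strict convexity of the square, this forces $|u(x)-u(y)|\leq 1$ for all $u$. Therefore the numbers $\chi_b(x-y)$ lie all in $\{0,1\}$ or all in $\{0,-1\}$. So, in the coordinates $\chi_b$, the set $Y$ is a chain whose consecutive differences are $0/1$ vectors with disjoint supports.
\end{proof}

\section{The main theorem}\label{statement}

\begin{thm}\label{main}
Let $\Phi$ be a finite irreducible crystallographic root system. There exists a regular triangulation $\mc T$ of $\mc P$, with vertex set $\Phi\cup\{\zero\}$, such that:
\begin{enumerate}
\item $\mc T$ is unimodular with respect to the root lattice $Q$;
\item $\mc T^+=\{T\in\mc T\mid T\subseteq\mc P^+\}$ is a regular triangulation of $\mc P^+$.
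\end{enumerate}
\end{thm}

The proof is given in Sections \ref{tr-ae} and \ref{tr-fg}. It suffices to find a height function on $X$ whose cells are unimodular simplices, and such that $\mc P^+$ is the union of some of them. Indeed, a unimodular triangulation uses all lattice points, and $\mc T^+$ is then defined by the restriction of the height function to $X^+$.

\begin{rem}\label{nocone}
In \cite{CM}, the origin is a vertex of all maximal simplices. A triangulation with this property can satisfy (2) only if $\mc P^+=\mc P\cap\mc C^+$, and this equality holds only in the types $A_n$ and $C_n$ \cite{Ch}. So this feature of \cite{CM} cannot be kept in any other type.
\end{rem}

\begin{rem}
Irreducibility is needed. In type $G_2\times G_2$, let $\ga$ and $\ga'$ be short roots of the two components. A short root of $G_2$ is one third of a sum of two long roots, so $\ga+2\ga'\in2\mc P$. This vector is not a sum of two elements of $X$, hence $X$ has no unimodular triangulation.
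\end{rem}

\begin{rem}
It is not enough to add the roots one at a time along an arbitrary linear extension of the root poset. In type $E_8$, let $Y$ consist of $\zero$, the positive roots of the standard subsystem $E_7$, and the roots $\al_i+\dots+\al_8$ with $i\in[3,8]$. The functional $2c_1-c_2+2c_8$ is at most $2$ on $Y$. It equals $2$ on eight independent roots: $\al_1$, $\al_8$, the highest root of $E_7$, and $\al_1+\al_3+\dots+\al_i$ for $i\in[3,7]$. On the root $\al_1+\al_3+\dots+\al_8$, which is minimal in $\Phi^+\setminus Y$, it equals $4$. Adding this root creates simplices that are not unimodular.
\end{rem}

\section{A subdivision of $\mc P$ by levels}\label{levels}

In this section and in the next one, $\Phi$ is of type $A_n$, $B_n$, $C_n$, $D_n$ or $E_n$, with $n\geq3$.

\subsection{Levels.}
Let $\al=\al_n$ in the classical types and $\al=\al_2$ in type $E_n$. The \emph{level} $\la(x)$ of $x\in E$ is its coefficient at $\al$. We denote by $m$ the level of the highest root and, for $Y\subseteq X$, we set $Y_k=\{y\in Y\mid\la(y)=k\}$.

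The simple roots other than $\al$ form a chain. We identify $E$ linearly with $\R^n$ in such a way that they become the vectors $e_i-e_{i+1}$, while $\al=e_{n-r+1}+\dots+e_n$, with $r$ as in Table \ref{Tlevels}. In type $C_n$ we take $\al=2e_n$ instead. Then
$$
Q=\{x\in\Z^n\mid r\text{ divides }\chi_n(x)\},\qquad \la=\chi_n/r,\qquad X_0=\{e_i-e_j\mid i,j\in[n]\}.
$$
The positive levels are listed in Table \ref{Tlevels}, and $X_{-k}=-X_k$. (In type $E_n$ the scalar product is $\sum x_iy_i-\la(x)\la(y)$. The listed vectors have square length $2$, and their number is the right one.) For $k\neq0$, the set $X_k$ is a slice.

\begin{table}[ht]
\caption{The positive levels. Here $\Delta_d$ is the set of $0/1$ vectors with $d$ ones, and $\one=(1,\dots,1)$.}\label{Tlevels}
\renewcommand{\arraystretch}{1.15}
$$
\begin{array}{c|cc|ccc}
\Phi&r&m&X_1&X_2&X_3\\ \hline
A_n&1&1&\Delta_1\\
B_n&1&2&\Delta_1&\Delta_2\\
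C_n&2&1&\Delta_1+\Delta_1\\
D_n&2&1&\Delta_2\\
E_6,\ E_7&3&2&\Delta_3&\Delta_6\\
E_8&3&3&\Delta_3&\Delta_6&\one+\Delta_1
\end{array}
$$
\end{table}

Let $g=(g_1,\dots,g_n)$ be a functional. We say that a block $B$ of $g$ is \emph{active} at the level $k\neq0$ if $\La(X_k^g)=L_B\neq0$. If $g$ has at least two blocks, then $X_0^g$ consists of the roots $e_p-e_q$ with $g_p$ maximal and $g_q$ minimal. It follows that, for each block $B$ and each $k$, the function $\chi_B$ is constant on $X_k^g$.

We shall often use the following observation. An affine function is determined by its values on a full set. Hence:
\begin{equation}\label{count}
\parbox{0.8\textwidth}{if a full set $Y\subseteq X$ meets $d$ levels, then the affine functions that are constant on each $Y_k$ form a space of dimension at most $d$.}
\end{equation}

Let $\theta_k$ be the highest element of $X_k$; for instance, $\theta_0=e_1-e_n$. For $b\in[n-1]$, the values of $\chi_b$ at $\theta_0,\theta_1,\theta_2,\theta_3$, when these exist, are
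$$
1,\qquad \min(b,r),\qquad \min(b,2r),\qquad b+1,
$$
except that $\chi_b(\theta_1)=2$ in type $C_n$. Moreover $\chi_b(\theta_{-k})=\chi_{n-b}(\theta_k)-rk$. For $|k|<m$, we set
$$
\de_b(k)=\chi_b(\theta_{k-1}-2\theta_k+\theta_{k+1}),
$$
so that $\de_b(-k)=\de_{n-b}(k)$. In the types $A_n$, $C_n$ and $D_n$ we find $\de_b(0)\leq0$. In type $B_n$ we find $\de_b(0)=-1$ and $\de_b(\pm1)\in\{0,1\}$. The values for type $E_n$ are in Table \ref{Tdelta}. In all cases:
\begin{equation}\label{delta}
\de_b(k)\leq1,\qquad\text{and}\qquad \de_b(k)+\de_b(k+1)+\dots+\de_b(k+m-1)\leq0
\end{equation}
whenever the terms are defined.

\begin{table}[ht]
\caption{The numbers $\de_b(k)$ in type $E_n$.}\label{Tdelta}
$$
\begin{array}{cr|rrrrrrr}
&k&b=1&2&3&4&5&6&7\\ \hline
&-1&0&-1&-2&-1&0\\
E_6&0&-1&0&1&0&-1\\
&1&0&-1&-2&-1&0\\ \hline
&-1&1&0&-1&-2&-1&0\\
E_7&0&-1&0&1&1&0&-1\\
&1&0&-1&-2&-1&0&1\\ \hline
&-2&-1&-2&-1&0&1&1&1\\
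&-1&1&1&0&-1&-2&-1&0\\
E_8&0&-1&0&1&1&1&0&-1\\
&1&0&-1&-2&-1&0&1&1\\
&2&1&1&1&0&-1&-2&-1
\end{array}
$$
\end{table}

\subsection{The cells.}
For a function $f$ on $[-m,m]$, we write $f''(k)=f(k-1)-2f(k)+f(k+1)$. Let $\varphi$ be a function on $[-m,m]$ with $\varphi''>0$. Given a functional $g$, we set
$$
f(k)=\max\nolimits_{X_k}g-\varphi(k).
$$
Permuting the coordinates preserves each $X_k$. If $g_1\geq\dots\geq g_n$, then $\theta_k\in X_k^g$, and therefore
\begin{equation}\label{second}
f''(k)=\sum_{b\in J}(g_b-g_{b+1})\,\de_b(k)-\varphi''(k),\qquad\text{where } J=\{b\mid g_b>g_{b+1}\}.
\end{equation}

\begin{pro}\label{cells}
Let $C$ be a cell of $(X,\varphi\circ\la)$, defined by the functional $g$, and let $\mc K=\la(C)$. Let $L$ be the direct sum of the groups $L_B$, where $B$ runs over the blocks of $g$. Then:
\begin{enumerate}
\item for $k\in\mc K$, the set $C_k$ is mapped to a single point of $Q/L$, and these $|\mc K|$ points form an affine basis of the lattice $Q/L$;
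\item each block of $g$ is active at no more than two nonzero levels of $\mc K$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that $g_1\geq\dots\geq g_n$. The set $\mc K$ consists of the points where $f$ attains its maximum $c$, and $C_k=X_k^g$ for $k\in\mc K$. The map $x\mapsto-(x_n,\dots,x_1)$ exchanges the levels $k$ and $-k$. Since $\varphi$ is arbitrary, we may use it to replace $\mc K$ by $-\mc K$.

We first show that two elements $k<l$ of $\mc K$ differ by at most $m$. By \eqref{delta} and \eqref{second}, any $m$ consecutive values of $f''$ have negative sum, that is,
$$
f(i+m)-f(i+m-1)<f(i)-f(i-1).
$$
If $l-k>m$, then summing over $i\in[k+1,l-m]$ gives $f(l)-f(k+m)<f(l-m)-f(k)$. This is impossible, since $f(k)=f(l)=c$. In particular, $|\mc K|\leq m+1\leq4$.

(1) The map $x\mapsto(\la(x),(\chi_b(x))_{b\in J})$, from $Q$ to $\Z^{|J|+1}$, has kernel $L$. It sends $C_k$ to the point $p_k=(k,(\chi_b(\theta_k))_{b\in J})$. By \eqref{count}, we have $|J|\leq|\mc K|-2$. We prove that the $p_k$, $k\in\mc K$, form an affine basis of $\Z^{|J|+1}$.

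If $J=\emptyset$, then $f$ is strictly concave, so $\mc K$ consists of two consecutive integers and we are done. Otherwise $|\mc K|$ is $3$ or $4$.

Let $|\mc K|=3$, so that $J=\{b\}$. If $\mc K=\{k-1,k,k+1\}$, then $f''(k)=0$. Hence $\de_b(k)$ is positive, and so equal to $1$. Up to sign, $\de_b(k)$ is the determinant of the three points. If the elements of $\mc K$ are not consecutive, then $\Phi$ is of type $E_8$ and we may assume that $\mc K=\{k-1,k,k+2\}$. Then $f''(k+1)>0$ and $2f''(k)+f''(k+1)=0$, whence
$$
\de_b(k+1)=1\qquad\text{and}\qquad 2\de_b(k)+\de_b(k+1)>0.
$$
No column of Table \ref{Tdelta} has two consecutive entries equal to $1$, so $\de_b(k)=0$. Up to sign, the determinant of the three points is $2\de_b(k)+\de_b(k+1)=1$.

Let $|\mc K|=4$. Then $\Phi$ is of type $E_8$, $|J|\leq2$, and we may assume that $\mc K=[k-1,k+2]$ with $k\in\{0,1\}$. Set $v_b=(\de_b(k),\de_b(k+1))$. Since $f''(k)=f''(k+1)=0$, some positive combination of the $v_b$, $b\in J$, has both coordinates positive. So, among these vectors, there is one with positive first coordinate, one with positive second coordinate, and one with positive sum of coordinates. By Table \ref{Tdelta}, the possibilities for $J$ are
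$$
\{3,6\},\ \{4,6\},\ \{5,6\},\ \{5,7\}\quad\text{if }k=0,\qquad\qquad \{1,6\},\ \{1,7\}\quad\text{if }k=1.
$$
In each case the two vectors $v_b$ have determinant $\pm1$, and up to sign this is the determinant of the four points.

(2) If $m\leq2$, then $\mc K$ has at most two nonzero elements. So let $\Phi$ be of type $E_8$, and suppose that a block $B$ is active at three nonzero levels of $\mc K$. We may assume that these are $1,2,3$ or $-1,1,2$. Blocks are intervals, and a block that is active at the level $3$, $1$ or $2$ contains $\{1,2\}$, $\{3,4\}$ or $\{6,7\}$, respectively. In the first case $B\supseteq[1,7]$, so $J\subseteq\{7\}$ and $f''(2)<0$. In the second case $B\supseteq[3,7]$, so $J\subseteq\{1,2,7\}$ and $f''(0)<0$. Both are impossible, because $f''(k)\geq0$ whenever $k-1$ and $k+1$ belong to $\mc K$.
\end{proof}

\begin{exa}
In the types $A_n$, $C_n$ and $D_n$, the only cells are $X_0\cup X_1$ and $X_0\cup X_{-1}$. In type $E_6$ there are the four cells $X_k\cup X_{k+1}$, and twenty more, obtained by permuting the coordinates in
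$$
\{e_1+e_2+e_3\}\cup\{e_p-e_q\mid p\leq3<q\}\cup\{-e_4-e_5-e_6\}.
$$
\end{exa}

\subsection{The positive cells.}
From now on we take $\varphi(k)=k^2$ for $k\geq0$ and $\varphi(k)=Mk^2$ for $k<0$, where $M>0$.

\begin{pro}\label{positive}
If $M$ is large enough, then each cell of $(X^+,\varphi\circ\la)$ is obtained from a cell of $(X,\varphi\circ\la)$ by deleting its negative roots of level $0$.
\end{pro}

\begin{proof}
Let $Y$ be a cell of $(X^+,\varphi\circ\la)$, defined by $g$ and $c$. There are finitely many such pairs $(g,c)$, and they do not depend on $M$. Hence, for large $M$, we have $g-\varphi\circ\la<c$ on all negative levels. It remains to prove that $g\leq c$ on $X_0$, that is,
\begin{equation}\label{goal}
\max_ig_i-\min_ig_i\leq c.
\end{equation}
Note that $c\geq0$, since $\zero\in X^+$. Let $\mc K=\la(Y)$. For positive $k\in\mc K$ we have $Y_k=X_k^g$.

If $|\mc K|=2$, then $g$ is a multiple of $\la$ by \eqref{count}, and \eqref{goal} holds.

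If $\mc K=\{1,2,3\}$, then $g$ has at most two blocks, by \eqref{count}. We apply \eqref{second} to the decreasing rearrangement of $g$. Since $f''(2)=0$, we have $J=\{b\}$ with $\de_b(2)>0$. By Table \ref{Tdelta}, $\de_b(1)\leq0$. So $f''(1)<0$, which means that $f(0)<c$, and \eqref{goal} holds.

In the remaining cases, $|\mc K|\geq3$ and $0\in\mc K$, so $\Phi$ is of type $B_n$ or $E_n$. By the strict convexity of $\varphi$,
$$
(Y_0+Y_2)\cap(X_1+X_1)=\emptyset\qquad\text{and}\qquad (Y_0+Y_3)\cap(X_1+X_2)=\emptyset .
$$
On the other hand, for $d\leq d'$, the set $\Delta_d+\Delta_{d'}$ contains every vector with entries in $\{0,1,2\}$, with sum $d+d'$, and with at most $d$ entries equal to $2$. It follows, first, that $\zero\notin Y$, so that $c>0$. Call $p$ a \emph{source} and $q$ a \emph{sink} if $e_p-e_q\in Y_0$; in this case $g_p-g_q=c$. The same two facts give the following.
\begin{enumerate}
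\item[(a)] The elements of $Y_2$ have coordinate $0$ at each sink. So, if $2\in\mc K$ and $q$ is a sink, at least $2r$ coordinates of $g$ are greater than $g_q$.
\item[(b)] If $\one+e_i\in Y_3$ and $p$ is a source, then $p=i$.
\end{enumerate}

Suppose that $3\in\mc K$. By (b), $g$ has a unique largest coordinate $g_p$, and $p$ is the only source. Thus all sinks lie in one block, on which $g$ has the value $g_p-c$. Hence $\chi_B$ is constant on each $Y_k$ for every block $B$, and by \eqref{count} there are at most $|\mc K|-1$ blocks. If the block of the sinks were not the lowest, there would be exactly three blocks and $\mc K=[0,3]$. Then only $g_p$ would exceed the value at a sink, against (a). This proves \eqref{goal}.

Finally, suppose that $\mc K=\{0,1,2\}$. Let $B$ be the block on which $g_i$ is largest, and let $U$ be the union of $B$ and of the set of sinks $q$ with $g_q=\max_ig_i-c$. No index is both a source and a sink, for otherwise $g$ would take the value $2c$ on a positive root. Hence $\chi_U$ vanishes on $Y_0$. By (a), $\chi_U$ agrees with $\chi_B$ on $Y_1$ and on $Y_2$, so it is constant on each of them. By \eqref{count}, the functions $1$, $g$, $\la$ and $\chi_U$ satisfy a nontrivial linear relation. Evaluating it at $\zero$ and at a point of $Y_0$, we see that it involves only $\la$ and $\chi_U$. Thus $U=[n]$, and \eqref{goal} follows.
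\end{proof}

\section{Triangulation of $\mc P$: types $A$ to $E$}\label{tr-ae}

We keep the notation of Section \ref{levels}. We list the elements of $X_0$ as $\be_1,\dots,\be_N$, in the following way. First comes $\zero$. Then come the roots $e_i-e_j$ with $i<j$, by increasing $j-i$. Last come their opposites, again by increasing $j-i$. Ties are broken arbitrarily.

\begin{lem}\label{order}
The sequence $\be_1,\dots,\be_N$ satisfies condition \eqref{step} of Lemma \ref{layers}, both for $K=X_1$ and (with $-\la$ in place of $\la$) for $K=X_{-1}$.
\end{lem}

\begin{proof}
Let $t$ and $g$ be as in Lemma \ref{layers}, and set $T=T_t$, $\be=\be_{t+1}$ and $c=\max_Tg\geq0$. We represent $g$ by an integer vector whose differences $g_i-g_j$ have greatest common divisor $1$. We have $\La(K^g)=L_B$, where $B$ is a block of $g$ or is empty. Let $\Gamma$ be the graph on $[n]$ whose edges are the pairs contained in $B$ and the pairs $\{p,q\}$ with $e_p-e_q\in T^g$. Let $R$ be the group generated by $T^g$ and $L_B$. Its rank is $n$ minus the number of components of $\Gamma$.

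If $c=0$, then $\zero\in T^g$, so $R=\La(T^g)+L_B$ has rank $n-2$. Thus $\Gamma$ has two components, and $g_i$ is constant on each of them. The two values differ by $1$, so $g(\be)\leq1$.

If $c>0$, then $R$ has rank $n-1$, so $\Gamma$ is connected. Then $c$ divides all differences $g_i-g_j$, whence $c=1$. Suppose that $g(\be)\geq3$. Then $\be$ is not a sum of two elements of $T$, so $\be=\pm(e_i-e_{i+1})$ for some $i$.

Let $\be=e_i-e_{i+1}$. The roots in $T$ have the form $e_j-e_{j+1}$ with $j\neq i$. So the edges coming from $T^g$ divide $[n]$ into intervals, along each of which $g$ decreases. One of these intervals ends at $i$, and another one starts at $i+1$. Both meet $B$, because $\Gamma$ is connected. Hence $g_i\leq g_{i+1}$, a contradiction.

Let $\be=e_{i+1}-e_i$. Then $T$ contains all positive roots of level $0$. For $p\leq i<q$, we get
$$
g_p\leq g_i+1<g_{i+1}-1\leq g_q .
$$
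So $\{p,q\}\not\subseteq B$ and $e_p-e_q\notin T^g$. Also $e_q-e_p\notin T$, since the negative roots in $T$ have the form $e_{j+1}-e_j$ with $j\neq i$. Hence $\Gamma$ is disconnected, again a contradiction.
\end{proof}

We define a regular triangulation $\mc T$ of $\mc P$ in three steps:
\begin{enumerate}
\item[(i)] take the cells of $(X,\varphi\circ\la)$, with $M$ as in Proposition \ref{positive};
\item[(ii)] push $\be_N,\dots,\be_1$, in this order;
\item[(iii)] refine by $\kappa$, and then by a generic function.
\end{enumerate}

\begin{thm}\label{AE}
The triangulation $\mc T$ is unimodular and restricts to a triangulation of $\mc P^+$.
\end{thm}

\begin{proof}
In step (ii), the negative roots of level $0$ are pushed first. By Proposition \ref{positive}, when this has been done each cell of $(X^+,\varphi\circ\la)$ has become a cell of the subdivision of $\mc P$. Hence $\mc P^+$ is a union of simplices of $\mc T$.

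Let $\sigma$ be an $n$-simplex of $\mc T$, and let $C$ and $D$ be the cells containing it after steps (i) and (ii), respectively. Let $g$, $\mc K$ and $L$ be attached to $C$ as in Proposition \ref{cells}. The height function obtained after step (ii) is constant on each nonzero level. So, for $k\neq0$, the set $D_k$ is empty or is a face of the slice $X_k$. By Lemma \ref{alcove}, $\La(\sigma_k)$ is an alcove lattice for all $k\neq0$.

Suppose first that $C=X_0\cup X_k$ with $k=\pm1$. If $\sigma\subseteq X_k\cup\{\zero\}$, then $\La(\sigma_k)$ is saturated of rank $n-1$, so $\sigma$ is unimodular. By Lemmas \ref{layers} and \ref{order}, all simplices contained in $C$ are unimodular.

In all other cases, either $0\notin\mc K$, or $g$ has at least two blocks. For $Y\subseteq C$, set
$$
\La'(Y)=\sum_{k\in\mc K}\La(Y_k)\subseteq L .
$$
By Proposition \ref{cells}(1), a full subset $Y$ of $C$ meets all levels of $\mc K$, and $\La'(Y)$ has finite index in $L$. Moreover, $\La'(Y)=L$ implies $\La(Y)=Q$. So it suffices to prove that $\La'(\sigma)=\La'(D)=L$.

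For $k\neq0$, the group $\La(D_k)$ is generated by vectors $e_i-e_j$, since $D_k$ is a face of a slice. Let $R$ be generated by these groups and by $D_0$. It is saturated, by Lemma \ref{TU}(1). The functional $g$ vanishes on each $\La(D_k)$. If $D_0\neq\emptyset$, then $g$ takes on $D_0$ the constant value $\max_ig_i-\min_ig_i\neq0$. Hence $\La'(D)=R\cap\ker g$. This group is saturated, and so it equals $L$.

By \eqref{apex}, we have $\sigma_0=D_0$, and the sets $\sigma\setminus X_0$ and $D\setminus X_0$ have the same affine hull. Since the images of the levels in $Q/L$ are affinely independent, it follows that the inclusion
\begin{equation}\label{index}
\sum_{k\neq0}\La(\sigma_k)\subseteq\sum_{k\neq0}\La(D_k)
\end{equation}
has finite index. A nonzero group $\La(\sigma_k)$ lies in $L_B$, where $B$ is the block of $g$ active at the level $k$. By Proposition \ref{cells}(2), the left side of \eqref{index} is a direct sum, over the blocks $B$, of subgroups of $L_B$, each of which is a sum of at most two alcove lattices. By Lemma \ref{TU}(2), it is saturated. Thus \eqref{index} is an equality, and $\La'(\sigma)=\La'(D)$.
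\end{proof}

\section{Triangulation of $\mc P$: types $F$ and $G$}\label{tr-fg}

\subsection{Type $G_2$.}
The argument applies to all root systems of rank $2$, and rank $1$ is trivial. In rank $2$ we have $\mc P\cap Q=X$. List $X$ by decreasing value of a generic functional that is positive on $\Phi^+$, and push the points from the last to the first. Each initial segment of the list contains all lattice points of its convex hull, so each point is a vertex of the resulting triangulation. Hence the triangles contain no lattice points besides their vertices, and they are unimodular by Pick's theorem. Since $X^+$ is an initial segment, the triangulation restricts to $\mc P^+$.

\subsection{Type $F_4$.}
We write the points of $E=\R^4$ as $(k;x)$, with $x\in\R^3$, and we take
$$
Q=\{(k;x)\in\Z^4\mid k+x_1+x_2+x_3\text{ is even}\}.
$$
The roots are the vectors of $Q$ of square length $2$ or $4$, and a root is positive if its first nonzero coordinate is positive. The level is $\la(k;x)=k$. Omitting the first coordinate, we have
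$$
X_0=\{\pm e_i\pm e_j\mid i,j\in[3]\},\qquad X_{\pm1}=K:=\{(\pm1,\pm1,\pm1)\}\cup\{\pm e_i\},\qquad X_{\pm2}=\{\zero\}.
$$
The convex hull of $K$ is a cube. We order the $19$ points of $X_0$ by setting $\be_1=\zero$, $\be_2=(1,1,0)$, $\be_3=(1,0,1)$, and continuing as in Table \ref{TF4}. The first ten points form $X_0\cap X^+$.

\begin{table}[ht]
\caption{The order on $X_0$ in type $F_4$. In row $t$, the maximum of $g$ on $T_{t-1}$ is $c$, the face $T_{t-1}^g$ has normalized area $a$, and $g(\be_t)=c+1$.}\label{TF4}
\renewcommand{\arraystretch}{1.2}
\small
$$
\begin{array}{r|c|c|c|c||r|c|c|c|c}
t&\be_t&g&c&a&t&\be_t&g&c&a\\ \hline
4&(1,0,-1)&\frac12(1,-1,-1)&0&1&12&(0,-1,-1)&\frac12(-1,-1,-1)&0&3\\
5&(1,-1,0)&(0,-1,0)&0&1&13&(0,-2,0)&(0,-1,0)&1&1\\
6&(2,0,0)&(1,0,0)&1&2&14&(0,0,-2)&(0,0,-1)&1&1\\
7&(0,1,1)&\frac12(-1,1,1)&0&1&15&(-1,1,0)&(-1,0,0)&0&8\\
8&(0,1,-1)&\frac12(-1,1,-1)&0&2&16&(-1,0,1)&\frac12(-3,-1,1)&1&2\\
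9&(0,2,0)&(0,1,0)&1&1&17&(-1,0,-1)&\frac12(-3,-1,-1)&1&3\\
10&(0,0,2)&\frac12(-1,-1,1)&0&2&18&(-1,-1,0)&(-2,-1,0)&2&1\\
11&(0,-1,1)&(-1,-1,0)&0&1&19&(-2,0,0)&(-1,0,0)&1&2
\end{array}
$$
\end{table}

\begin{lem}\label{orderF}
The sequence $\be_1,\dots,\be_{19}$ and the set $K$ satisfy condition \eqref{step} of Lemma \ref{layers}.
\end{lem}

\begin{proof}
Let $t$ and $g=(g_1,g_2,g_3)$ be as in Lemma \ref{layers}, and let $c=\max_{T_t}g$. We may assume that $g(\be_{t+1})>c$. The group $\La(K^g)$ spans the same space as the vectors $e_i$ with $g_i=0$.

If no $g_i$ is zero, then $T_t^g$ is two-dimensional. The pyramids with apex $\be_s$ over the faces listed in Table \ref{TF4}, for $s\in[4,19]$, have disjoint interiors and normalized volumes $a$. These numbers add up to $32$, the normalized volume of the octahedron $\conv(X_0)$ in the lattice $Q_0$. So, at each step, the listed face is the only visible one. Hence $g$ is the functional in row $t+1$, and \eqref{step} holds.

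Suppose that exactly one $g_i$ is zero. Forgetting the $i$-th coordinate maps $Q_0$ onto $\Z^2$, and $T_t^g$ onto a one-dimensional set. The three projections of the sequence, with repetitions deleted and with $\bar a$ standing for $-a$, are
$$
\begin{array}{ll}
i=3:&00,\ 11,\ 10,\ 1\bar1,\ 20,\ 01,\ 02,\ 0\bar1,\ 0\bar2,\ \bar11,\ \bar10,\ \bar1\bar1,\ \bar20;\\
i=2:&00,\ 10,\ 11,\ 1\bar1,\ 20,\ 01,\ 0\bar1,\ 02,\ 0\bar2,\ \bar10,\ \bar11,\ \bar1\bar1,\ \bar20;\\
i=1:&00,\ 10,\ 01,\ 0\bar1,\ \bar10,\ 11,\ 1\bar1,\ 20,\ 02,\ \bar11,\ \bar1\bar1,\ \bar20,\ 0\bar2.
\end{array}
$$
Each initial segment of these lists contains all points of $\Z^2$ in its convex hull. So the image of $\be_{t+1}$ and two consecutive points of the image of $T_t^g$ span a triangle with no other lattice points. By Pick's theorem, $g(\be_{t+1})=c+1$.

If two of the $g_i$ are zero, then $g$ is a coordinate function, up to sign. The values of each coordinate on each $T_t$ form an interval of integers, so \eqref{step} holds.
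\end{proof}

We define $\mc T$ by taking the cells of $(X,\la^2)$, pushing $\be_{19},\dots,\be_1$, refining by $x_1^2+x_2^2+x_3^2$, and finally refining by a generic function. The next result completes the proof of Theorem \ref{main}.

\begin{thm}
In type $F_4$, the triangulation $\mc T$ is unimodular and restricts to a triangulation of $\mc P^+$.
\end{thm}

\begin{proof}
We first find the cells $C$ of $(X,\la^2)$. Let $C$ be defined by $(g_0;g_1,g_2,g_3)$. Up to a signed permutation of the last three coordinates, $g_1\geq g_2\geq g_3\geq0$. With $f$ as in Section \ref{levels}, we get
$$
f''(\pm1)=-2(g_2+g_3)-2,\qquad f''(0)=2(g_2+g_3-g_1)-2 .
$$
Any two consecutive values of $f''$ have negative sum. As in the proof of Proposition \ref{cells}, the levels of $C$ differ by at most $2$. If there are two levels, then $g_1=g_2=g_3=0$ by \eqref{count}, and $C=X_k\cup X_{k+1}$ for some $k$. If there are three, then they are $-1,0,1$, because $f''(\pm1)<0$. In this case $f''(0)=0$ gives $g_3>0$, so $C_1$ and $C_{-1}$ are single points. Since $C$ is full,
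\begin{equation}\label{join}
C=\{(\pm1;1,1,1)\}\cup\{(0;e_i+e_j)\mid i,j\in[3]\}.
\end{equation}

The function $x_1^2+x_2^2+x_3^2$ divides $K$ into the octahedron $\{\pm e_i\}$ and twenty tetrahedra. These are the images of $\{e_1,e_2,e_3,(1,1,1)\}$ and of $\{e_1,e_2,(1,1,\pm1)\}$ under signed permutations. The generic refinement cuts the octahedron into four tetrahedra. There are $24$ tetrahedra in all, and the cube has normalized volume $24$, so they are unimodular. Hence the simplices in $X_1\cup X_2$ and in $X_{-1}\cup X_{-2}$ are unimodular. By Lemmas \ref{layers} and \ref{orderF}, so are those in $X_0\cup X_1$ and in $X_0\cup X_{-1}$.

A maximal simplex in the cell \eqref{join} consists of the two points $(\pm1;1,1,1)$ and of a triangle $\tau$ of level $0$. This triangle is a face of a simplex in $X_0\cup X_1$, so $\La(\tau)$ is saturated. It is therefore the kernel of the map $Q\to\Z^2$ given by $(k;x)\mapsto(k,(k+x_1+x_2+x_3)/2)$. This map sends the three levels of the cell to $(-1,1)$, $(0,1)$ and $(1,2)$, which form an affine basis of $\Z^2$. So $\mc T$ is unimodular.

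For $(0;x)\in X_0$, the point $x/2$ lies in the cube. Hence the section of $\mc P^+$ at level $1$ is $\conv(X_1)$, and
$$
\mc P^+=\conv(T_{10}\cup X_1)\cup\conv(X_1\cup X_2).
$$
Both $T_{10}\cup X_1$ and $X_1\cup X_2$ occur as cells in the construction of $\mc T$. Thus $\mc T$ restricts to $\mc P^+$.
\end{proof}

\section{Some remarks on lengths}\label{lengths}

Let $Q^+=Q\cap\mc C^+$. Following \cite{Ch}, the \emph{length} $|\ga|$ of $\ga\in Q$ is the least number of roots with sum $\ga$, and the \emph{positive length} $|\ga|_+$ of $\ga\in Q^+$ is the least number of positive roots with sum $\ga$. If $F$ is a facet of $\mc P$ or of $\mc P^+$ that does not contain $\zero$, we denote by $\xi_F$ the linear functional equal to $1$ on $F$. The formula for $|\ga|$ below is \cite[Theorem A]{Ch}. The one for $|\ga|_+$ is the analogue suggested in the introduction of that paper.

\begin{cor}\label{length}
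Let $\Phi$ be irreducible. For $k\geq1$, each point of $k\mc P\cap Q$ is a sum of $k$ elements of $X$, and each point of $k\mc P^+\cap Q$ is a sum of $k$ elements of $X^+$. Consequently,
$$
|\ga|=\max_F\lceil\xi_F(\ga)\rceil\quad(\ga\in Q),\qquad\qquad |\ga|_+=\max_{F'}\lceil\xi_{F'}(\ga)\rceil\quad(\ga\in Q^+),
$$
where $F$ runs over the facets of $\mc P$, and $F'$ over the facets of $\mc P^+$ that do not contain $\zero$.
\end{cor}

\begin{proof}
Let $\ga\in k\mc P^+\cap Q$. Then $\ga/k$ lies in a maximal simplex $\sigma$ of $\mc T^+$, so $(\ga,k)$ is a nonnegative combination of the vectors $(\be,1)$, $\be\in\sigma$. These vectors form a basis of $Q\oplus\Z$. Hence the coefficients are integers, and their sum is $k$. So, for $\ga\in Q^+$, we have $|\ga|_+\leq k$ if and only if $\ga\in k\mc P^+$. The facets of $\mc P^+$ through $\zero$ define the cone $\mc C^+$, so this happens if and only if $\xi_{F'}(\ga)\leq k$ for all $F'$. The proof for $\mc P$ is the same.
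\end{proof}

The Ehrhart series of an $n$-dimensional polytope with a unimodular triangulation is $h(t)/(1-t)^{n+1}$, where $h$ is the $h$-polynomial of the triangulation (see \cite{ABHPS}). Together with Corollary \ref{length}, this gives
$$
\sum_{\ga\in Q}t^{|\ga|}=\frac{h_{\mc T}(t)}{(1-t)^n},\qquad\qquad \sum_{\ga\in Q^+}t^{|\ga|_+}=\frac{h_{\mc T^+}(t)}{(1-t)^n}.
$$
Thus the description of the growth series by a triangulation, used in \cite{ABHPS} for the types $A_n$, $C_n$ and $D_n$, is available in every type.

Finally, a point configuration has a regular unimodular triangulation if and only if its toric ideal has a squarefree initial ideal \cite[Corollary 8.9]{St}. So the toric ideals of the configurations $X\times\{1\}$ and $X^+\times\{1\}$ have squarefree initial ideals, for every irreducible $\Phi$. For $X^+$ in the classical types, Ohsugi and Hibi \cite{OH2} obtained initial ideals that are also quadratic. We do not know whether this is possible in all types.

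\end{document}
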